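\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Quantitative unique continuation for the heat operator]{Quantitative unique continuation for the heat operator with large critical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inequality $|(\partial_t+\Delta)u|\le |Vu|$ with $V$ in the scale invariant spaces $L^{\fs}_tL^{\fr,\infty}_x$, $\frac d{2\fr}+\frac1\fs=1$, $1<\fs<\infty$, $d\ge3$. We bound the order of vanishing, and the logarithms of the doubling and observability constants, by a power of the norm of $V$. Neither smallness nor any other information on $V$ is used. In the doubling inequality the power is optimal up to a factor depending only on $d$, and no bound in terms of the norm holds at the two endpoints of the critical line.
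\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge 3$. We ask how fast a complex valued solution of
\begin{equation}\label{ineq}
|(\partial_t+\Delta)u(x,t)|\le |V(x,t)u(x,t)|,\qquad t>0,
\end{equation}
can vanish at $t=0$ when $V$ lies in a scale invariant space $L^{\fs}_tL^{\fr,\infty}_x$, that is, when
\begin{equation}\label{crit}
\frac d{2\fr}+\frac1\fs=1 .
\end{equation}
For bounded $V$, vanishing of infinite order was excluded by Poon \cite{Po} and Chen \cite{Ch}. Escauriaza \cite{E} and Escauriaza and Vega \cite{EV} reached potentials in $L^\fs_tL^\fr_x$ on the line \eqref{crit}, and Koch and Tataru \cite{KT} treated variable coefficients. Jeong, Lee and Ryu \cite{JLR} replaced $L^\fr_x$ by the weak space $L^{\fr,\infty}_x$. These are the parabolic counterparts of the theorems of Jerison and Kenig and of Stein \cite{JK}.

On the line \eqref{crit} the Carleman estimates gain nothing from their large parameter. The potential can be absorbed only on a time interval where its norm is small, and the length of such an interval is not controlled by the norm. Thus these theorems do not say how high the order of vanishing can be for a potential of a given size. Quantitative results are available for bounded coefficients \cite{EFV} and for certain singular potentials \cite{KL,Q}, but to our knowledge no explicit bound is known for large potentials on the line \eqref{crit}. The published theory for the Laplacian stops at the same place. The bounds in \cite{D,CET,MZ} involve $\|V\|_p^{\mu}$ with $\mu\to\infty$ as $p\downarrow d/2$, and the constants in \cite{MV} for $p=d/2$ are not explicit in terms of the norm.

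In this paper we show that at critical scaling the dependence on the norm is polynomial.

\subsubsection*{Doubling inequality}
Let $B_\rho=B(0,\rho)\subset\R^d$. We fix $R=10^4$, a value of no significance. Solutions belong to the energy class $C_tL^2_x\cap L^2_tH^1_x$, up to $t=0$, and $(\partial_t+\Delta)u$ is a locally integrable function.

\begin{thm}\label{main}
Let $\fr,\fs$ satisfy \eqref{crit} with $1<\fs<\infty$, and let $0<T\le1$. Let $u$ solve \eqref{ineq} in $Q=B_R\times(0,T)$, with $u(\cdot,0)\not\equiv0$ in $B_1$. Set
\[
M=\|V\|_{L^\fs_tL^{\fr,\infty}_x(Q)},\quad \Theta=\frac{\|u\|_{L^2(Q)}}{\|u(\cdot,0)\|_{L^2(B_1)}},\quad
\Gamma=\frac1T+\log^+\Theta+M^{\kappa\max\{\fr,\fs\}} .
\]
Then, for all $x_0\in B_1$ and $0<\rho\le1$,
\begin{equation}\label{doub}
\|u(\cdot,0)\|_{L^2(B(x_0,2\rho))}\le e^{C\Gamma}\|u(\cdot,0)\|_{L^2(B(x_0,\rho))}.
\end{equation}
Here $\kappa$ depends only on $d$, and $C$ only on $d$ and $\fr$.
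\end{thm}

The range of exponents and the form of the power are both forced.

\begin{prop}\label{sharp}
Let $\fr,\fs$ satisfy \eqref{crit} with $1\le\fs\le\infty$, and let $T=1$. For every large $n$ there are two solutions with $\Theta\le C$, each of which has a doubling ratio in \eqref{doub} of at least $e^{cn}$. Their potentials satisfy, respectively,
\[
\|V\|_{L^\fs_tL^\fr_x}\le Cn^{1/\fs}\qquad\text{and}\qquad \|V\|_{L^\fs_tL^\fr_x}\le Cn^{d/\fr}.
\]
\end{prop}

Hence the power of $M$ must be at least $\max\{\fs,\fr/d\}$, and Theorem \ref{main} is optimal up to a dimensional factor in this power, uniformly along the line \eqref{crit}. We do not determine the exact power; the $\kappa$ given by the proof is large. At $\fs=\infty$ and at $\fs=1$ no function of the norm can serve. The failure at $\fs=1$ also shows that the theorem cannot come from merely cutting $(0,T)$ into intervals where $V$ is small.

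\subsubsection*{Order of vanishing and observability}
We record two consequences.

\begin{cor}\label{order}
In the setting of Theorem \ref{main},
\[
\|u(\cdot,0)\|_{L^2(B(x_0,\rho))}\ge (\rho/4)^{C\Gamma}\|u(\cdot,0)\|_{L^2(B_1)} .
\]
In particular $u(\cdot,0)$ vanishes to order at most $C\Gamma$ at every point of $B_1$. Moreover, with $\Gamma_0=T^{-1}+M^{\kappa\max\{\fr,\fs\}}$ and $\theta=(1+C\log(4/\rho))^{-1}$,
\begin{equation}\label{three}
\|u(\cdot,0)\|_{L^2(B_1)}\le e^{C\Gamma_0}\|u(\cdot,0)\|_{L^2(B(x_0,\rho))}^\theta\|u\|_{L^2(Q)}^{1-\theta}.
\end{equation}
\end{cor}

\begin{cor}\label{obs}
Let $\fr,\fs,T$ be as in Theorem \ref{main}, let $\omega$ be a nonempty open subset of a flat torus $\mathbb T^d$, and let $u$ solve \eqref{ineq} in $\mathbb T^d\times(0,T)$. If $M$ is the norm of $V$ there, then, with $C=C(\mathbb T^d,\omega,\fr)$,
\[
\|u(\cdot,0)\|_{L^2(\mathbb T^d)}\le \exp\big(C(T^{-1}+M^{\kappa\max\{\fr,\fs\}})\big)\|u\|_{L^2(\omega\times(0,T))}.
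\]
\end{cor}

\subsubsection*{A maximum principle with power saving}
The main step is local. Write $z=(x,t)$, and let $\BB(z,N)$ and $\BB_N=\BB(0,N)$ be Euclidean balls in $\R^{d+1}$. For $a\in\R$ and $b\in\R^d$ put
\begin{equation}\label{P}
P(z)=a(|x|^2-4t^2)+t\,b\cdot x,\qquad \|P\|=|a|+|b|.
\end{equation}

\begin{thm}\label{local}
There are $\epsilon_0,\beta\in(0,1)$ and $\kappa_0$, depending only on $d$, with the following property. Let $\fr,\fs$ be as in Theorem \ref{main}, let $u$ satisfy $|(\partial_t+\Delta)u|\le|Vu|$ in $\BB_N$, and let $M$ be the norm of $V$ there. If $0<\tau\le N$, $\|P\|^2N^3\le\epsilon_0\tau$, and
\[
\|e^{-t+P}u\|_{L^2(\BB_{N/2})}>e^\tau\|e^{-t+P}u\|_{L^2(\BB_N\setminus\BB_{N/2})},
\]
then $\tau\le C(d,\fr)(1+M^\fs)^{\kappa_0\fr}N^\beta$.
\end{thm}

The energy inequality alone allows $\tau\sim N$. We call the situation in Theorem \ref{local} a peak. The Carleman estimate shows that $V$ is not small on a peak. We prove that a peak contains either a stronger peak or two disjoint peaks of comparable strength. Iterating, we find polynomially many disjoint sets on which $V$ is not small.

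The idea of adapting the weight to the solution in order to find such sets is due to Wolff \cite{W}. The multiplication of bad regions is reminiscent of Logunov's argument \cite{L}. Convexifying the Hermite weight where $V$ is large comes from \cite{KT}, and we pass from Gaussian norms to doubling in the spirit of \cite{EFV}. The new point is the splitting of peaks (Proposition \ref{split}).

{\it Organization of the paper.} Section 2 contains the energy and Carleman estimates. Theorem \ref{local} is proved in Section 3 and Theorem \ref{main} in Section 4. The corollaries and the examples are treated in Section 5.

\section{Properties of the heat operator with a critical potential}

Below, $c,C$ depend only on $d$, while $C_*$ may also depend on $\fr$. We put $\cM=1+M^\fs$. We reverse time, which preserves the class \eqref{P}, and we replace $V$ by $(\partial_t-\Delta)u/u$ where $u\ne0$ and by $0$ elsewhere. Thus, from now on,
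\[
\partial_tu-\Delta u=Vu .
\]
The symbol $\nabla$ is the gradient in $x$, and $D$ is the gradient in $z=(x,t)$. For a weight $\phi$ we write $\cE[\phi]=\partial_t\phi+|\nabla\phi|^2$.

We first remove the weak norm. Let $\fr_0=(\fr+d/2)/2$ and $\fr_1=2\fr$, and let $\fs_i$ correspond to $\fr_i$ by \eqref{crit}. Put $\Lambda(t)=\|V(t)\|_{\fr,\infty}^\fs$, $V_0=V1_{\{|V|>\Lambda(t)\}}$ and $V_1=V-V_0$. Integration of the distribution function gives
$\|V_i(t)\|_{\fr_i}^{\fr_i}\le C_*\Lambda^{\fr/\fs+\fr_i-\fr}=C_*\Lambda^{\fr_i/\fs_i}$. Hence
\begin{equation}\label{Vi}
\int\|V_i(t)\|_{\fr_i}^{\fs_i}\,dt\le C_*\cM,\qquad i=0,1.
\end{equation}
For $E\subset\R^{d+1}$ let $[V]_E=\max_i\|V_i1_E\|_{L^{\fs_i}_tL^{\fr_i}_x}$. The $L^{\fs_i}_tL^{\fr_i}_x$ norm raised to the power $\max\{\fr_i,\fs_i\}$ is superadditive over disjoint sets. This is clear if $\fs_i\ge\fr_i$, and otherwise it is the reverse Minkowski inequality. Consequently,
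\begin{equation}\label{count}
E_1,\dots,E_n\text{ disjoint},\ \ [V]_{E_j}\ge\epsilon\quad\Longrightarrow\quad n\le C(d,\fr,\epsilon)\,\cM^{2\fr}.
\end{equation}
Whenever we change variables, $V_0$ and $V_1$ are transformed in the same way as $V$. Their norms will be unchanged.

\begin{lem}\label{energy}
Let $\mathcal U=0$ or $\mathcal U=|x|^2$, let $\chi\ge0$ be Lipschitz, and suppose that $(\partial_t-\Delta+\mathcal U)u=Vu+f$ near the support of $\chi$ for $t\in I=[t_1,t_2]$. Put $\Xi=\chi\partial_t\chi+|\nabla\chi|^2-\mathcal U\chi^2$. Then
\begin{multline*}
\sup_I\|\chi u\|_2^2+\int_I\!\int\big(|\nabla(\chi u)|^2+\Xi_-|u|^2\big)\\
\le e^{C_*\cM}\Big(\|\chi u(t_1)\|_2^2+\int_I\!\int\Xi_+|u|^2+\|\chi f\|^2_{L^1(I;L^2)}\Big).
\end{multline*}
If $\chi=e^\phi$, then $\Xi=(\cE[\phi]-\mathcal U)\chi^2$.
\end{lem}

We use the lemma only when $\chi$ has bounded support in $x$ or $u$ has finite energy on $\R^d$.

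\begin{proof}
With $w=\chi u$ we have
\[
\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2=\int\Xi|u|^2+\operatorname{Re}\int(V|w|^2+\chi f\bar w).
\]
The H\"older, Gagliardo--Nirenberg and Young inequalities give
$\int|V_i||w|^2\le\frac14\|\nabla w\|_2^2+C_*\|V_i\|_{\fr_i}^{\fs_i}\|w\|_2^2$. Now use \eqref{Vi} and Gronwall's inequality.
\end{proof}

Define $p_i,q_i>2$ by $1-2/p_i=1/\fs_i$ and $1-2/q_i=1/\fr_i$. Then $2/p_i+d/q_i=d/2$ and $q_i<2d/(d-2)$. Let
\[
Y_i=L^{p_i}_tL^{q_i}_x,\quad Y_i'=L^{p_i'}_tL^{q_i'}_x,\quad Y=Y_0\cap Y_1,\quad Y'=Y_0'+Y_1'.
\]
The energy class is contained in $Y$, and $\|Vg\|_{Y'}\le 2[V]_{\operatorname{supp}g}\|g\|_Y$.

Let $H=-\Delta+|x|^2$ and $\mu\in2\mathbb N+d+1$, so that $\mu$ is at distance one from the spectrum of $H$. The operator $(\partial_t+H-\mu)^{-1}$ maps $Y_i'$ to $Y_j$ for $i,j\in\{0,1\}$, with norm independent of $\mu$. This is the estimate of Escauriaza and Vega \cite{EV}; see also \cite[Lemma 4.1 and its proof]{JLR}. Therefore
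\begin{equation}\label{herm}
\|g\|_Y\le C_*\|(\partial_t+H-\mu)g\|_{Y'},\qquad g\in C_c^\infty(\R^{d+1}).
\end{equation}

\begin{lem}\label{carl}
If $\|P\|N\le1/8$, there is a smooth $\phi$ with $|\phi-t-P|\le C(1+\|P\|^2N^3)$ on $\BB_N$ and
\begin{equation}\label{carl2}
\|e^\phi g\|_Y\le C_*\|e^\phi(\partial_t-\Delta)g\|_{Y'},\qquad g\in C_c^\infty(\BB_N).
\end{equation}
\end{lem}

\begin{proof}
By dilation and translation, \eqref{herm} holds with the same constant for the operator $\partial_t-\Delta+\epsilon^2|x-x_0|^2-\epsilon\mu$. Take $x_0=b/(2\epsilon^2)$ and $\epsilon\mu=1+\epsilon^2|x_0|^2+O(\epsilon)$, and let $\epsilon\to0$. We get
\begin{equation}\label{stark}
\|g\|_Y\le C_*\|(\partial_t-\Delta-1-b\cdot x)g\|_{Y'}.
\end{equation}
Put $\ell=1+4at\in[\frac12,\frac32]$, $\vartheta=t/\ell$, $y=x/\ell-\vartheta^2b$, and
\[
\phi=\frac{a|x|^2}{\ell}+\frac{t\,b\cdot x}{\ell^2}+\vartheta-\frac23|b|^2\vartheta^3+\frac d2\log\ell .
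\]
The bound on $\phi-t-P$ follows by expanding $1/\ell$. Differentiation shows that $(\partial_t+2\nabla\phi\cdot\nabla)y=0$ and $\cE[\phi]-\Delta\phi=\ell^{-2}(1+b\cdot y)$. Hence
\[
e^\phi(\partial_t-\Delta)e^{-\phi}=\partial_t+2\nabla\phi\cdot\nabla-\Delta-\cE[\phi]+\Delta\phi=\ell^{-2}(\partial_\vartheta-\Delta_y-1-b\cdot y).
\]
The mixed norms in $(x,t)$ and in $(y,\vartheta)$ are comparable, so \eqref{stark} gives \eqref{carl2}.
\end{proof}

By approximation, \eqref{herm} and \eqref{carl2} apply to solutions multiplied by cutoffs. We fix $\epsilon_*=\epsilon_*(d,\fr)>0$ so small that a term $Vg$ on the right of either estimate can be absorbed when $[V]_{\operatorname{supp}g}\le\epsilon_*$.

\section{Proof of Theorem \ref{local}}

Given $z_0=(x_0,t_0)$, $k\in\R^d$ and $\xi>0$, consider
\begin{equation}\label{sym}
x'=\xi(x-x_0-2k(t-t_0)),\quad t'=\xi^2(t-t_0),\quad u'(x',t')=e^{k\cdot x-|k|^2t}u(x,t).
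\end{equation}
Then $u'$ is a solution with potential $\xi^{-2}V$, and the critical norms are preserved. Up to constant multiples of $u$, these transformations form a group.

We say that $u$ has a \emph{standard peak} of size $N$ and height $\tau\in(0,N]$ if it is a solution in $\BB_N$ and, for some $P$ with $\|P\|^2N^3\le\epsilon_0\tau$,
\begin{equation}\label{peak}
\|e^{t+P}u\|_{L^2(\BB_{N/2})}>e^\tau\|e^{t+P}u\|_{L^2(\BB_N\setminus\BB_{N/2})}.
\end{equation}
Note that then $\|P\|N\le\epsilon_0^{1/2}$. If some $u'$ has a standard peak, we call the ellipsoid $\{|z'|<N\}$ a \emph{peak} of $u$. Its \emph{strength} is $S=\tau N^{-\beta}$. If $S\ge1$, then $N\ge S$. The constants $\epsilon_0$ and $\beta$ are fixed in the proof of Proposition \ref{split}.

\begin{lem}\label{term}
If a peak $E$ has strength $S\ge C_*\cM$, then $[V]_E>\epsilon_*$.
\end{lem}

\begin{proof}
We may assume that $E=\BB_N$ is standard. Suppose that $[V]_E\le\epsilon_*$. For small $\epsilon_0$ the weight of Lemma \ref{carl} satisfies $|\phi-t-P|\le\tau/4$. Apply \eqref{carl2} to $\chi u$, where $\chi=1$ on $\BB_{0.6N}$ and $\chi$ is supported in $\BB_{0.9N}$, and absorb $V\chi u$. On $\BB_N$ we have $Y\subset L^2\subset Y'$ with constants $CN^C$. Thus
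\[
\|e^{t+P}u\|_{L^2(\BB_{N/2})}\le C_*N^Ce^{\tau/2}\|e^{t+P}(|u|+|\nabla u|)\|_{L^2(\BB_{0.9N}\setminus\BB_{0.6N})}.
\]
We remove $\nabla u$ by Lemma \ref{energy}, with the multiplier $e^{t+P}$ times a cutoff supported in $\BB_N\setminus\BB_{N/2}$. Then \eqref{peak} gives $SN^\beta=\tau\le C_*(\cM+\log N)$. This is false when $S/\cM$ is large.
\end{proof}

\begin{prop}\label{split}
There is $c_1=c_1(d)\in(0,1)$ such that a peak of size $N$ and strength $S\ge C_*\cM$ contains either
\begin{itemize}
\item[(i)] a peak of size at most $N/2$ and strength at least $S$, or
\item[(ii)] two disjoint peaks of size at most $N/2$ and strength at least $c_1S$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{local}]
Let $S_0=C_*\cM$ be so large that Proposition \ref{split} applies when $S\ge S_0$ and Lemma \ref{term} applies when $S\ge c_1S_0$. Define $\delta$ by $c_1^\delta=1/2$. We claim that a peak of strength $S\ge c_1S_0$ contains at least $(S/S_0)^\delta$ disjoint peaks of strength at least $c_1S_0$. If $S\le S_0$, the peak itself will do. Otherwise the claim follows from Proposition \ref{split} by induction on $\lfloor\log_2N\rfloor$, since all the sizes involved are at least $1$. Lemma \ref{term} and \eqref{count} now give $(S/S_0)^\delta\le C_*\cM^{2\fr}$. So every peak has $S\le C_*\cM^{1+2\fr/\delta}$.
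\end{proof}

To prove Proposition \ref{split} we need a way to produce peaks. Where $\cE[\phi]>0$, define
\[
\cB[\phi]=\min_{|\theta|=1}\big(D^2\phi(Z,Z)+D^2\phi(W,W)\big),\quad Z=(2\nabla\phi,1),\quad W=(2\cE[\phi]^{1/2}\theta,0).
\]
The condition $\cB[\phi]>0$ is H\"ormander's pseudoconvexity for the heat operator. We \emph{normalize $\phi$ at $z_0$} by taking $k=\nabla\phi(z_0)$ and $\xi^2=\cE[\phi](z_0)$ in \eqref{sym}, and $\phi'=\phi-k\cdot x+|k|^2t$. Then
\begin{equation}\label{norm}
e^{\phi'}u'=e^\phi u,\qquad D\phi'(0)=(0,1),\qquad \cB[\phi'](0)=\xi^{-4}\cB[\phi](z_0).
\end{equation}

\begin{lem}\label{create}
There is $c_0=c_0(d,\epsilon_0)>0$ with the following property. Let $u$ be a solution in $\BB_N$, and let $\phi\in C^3(\BB_N)$ satisfy $D\phi(0)=(0,1)$ and $\cB[\phi](0)\ge\lambda$, where $\lambda N^2\ge1/c_0$. Suppose that
\[
|D^2\phi(0)|^2+\sup_{\BB_N}|D^3\phi|\le c_0\lambda/N,\qquad
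0<\|e^\phi u\|_{L^2(\BB_N)}\le e^{c_0\lambda N^2}\|e^\phi u\|_{L^2(\BB_{\sqrt N})}.
\]
Then $u$ has a standard peak of size $N$ and height $\lambda N^2/200$.
\end{lem}

\begin{proof}
We may assume that $\phi(0)=0$. Since $\lambda\le C|D^2\phi(0)|$, both $N|D^2\phi(0)|$ and $N\lambda$ are at most $Cc_0$. In particular $N$ is large. Write
\[
\tfrac12D^2\phi(0)(z,z)=Q_0(x)+t\,b\cdot x+q\,t^2,
\]
and put $a=\min_{|\theta|=1}Q_0(\theta)-\lambda/16$. The hypothesis on $\cB[\phi]$ says that $q+4a\ge\lambda/4$. With $P$ as in \eqref{P}, Taylor's formula gives
\[
\phi-t-P\ge\lambda|z|^2/32\ \text{ on }\BB_N,\qquad \phi-t-P\le1\ \text{ on }\BB_{\sqrt N}.
\]
So \eqref{peak} holds with $\tau=\lambda N^2/200$. Also $\tau\le N$ and $\|P\|^2N^3\le Cc_0\lambda N^2\le\epsilon_0\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
We may assume that the peak is standard. Put $F(z)=\log\|u\|_{L^2(\BB(z,1))}$ for $|z|\le N-1$. Covering by unit balls, we get from \eqref{peak}
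\begin{equation}\label{gap}
\max_{|z|\le N/2}(F+t+P)\ge\max_{N/2+1\le|z|\le N-1}(F+t+P)+\tau-C\log N .
\end{equation}

\emph{Step 1: the barriers.} We denote gradients by $(k,\omega)\in\R^d\times\R$. The two half-spaces $\{1+\omega\pm k_1>1/4\}$ lie in $\{1+\omega+|k|^2>0\}$. In each of them choose a closed ball $\mathcal D_\pm$, with center $\zeta_\pm$ and radius $R_\pm$, whose interior contains $0$ and $(\pm8e_1,-4)$. The point $(0,-3)$ is interior to the convex hull of $\mathcal D_+\cup\mathcal D_-$. Hence
\begin{equation}\label{hull}
\max_\pm(\zeta_\pm\cdot z+R_\pm|z|)\ge-3t+c|z|.
\end{equation}
Fix a compact neighborhood $\mathcal K$ of $(0,1)+(\mathcal D_+\cup\mathcal D_-)$ inside $\{\omega+|k|^2>0\}$.

Let $\gamma\in[\frac12,1)$ and $A=a_0\tau N^{-\gamma}$, and define $\rho_1$ by $A\rho_1^{\gamma-1}=1/2$. For $z_0\in\BB_N$ and $\rho_1\le\rho\le N$ set
\begin{gather*}
L(z)=(|z-z_0|^2+\rho^2)^{1/2},\qquad g_\pm=\zeta_\pm\cdot(z-z_0)+R_\pm L,\\
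\psi_\pm=\gamma^{-1}Ag_\pm^\gamma,\qquad \phi_\pm=t+P+\psi_\pm .
\end{gather*}
As $|\zeta_\pm|<R_\pm$, we have $cL\le g_\pm\le CL$. We fix $a_0\le1/4$, independently of $\gamma$, so that $0\le\psi_\pm\le\tau/2$ on $\BB_N$. Then $\rho_1\le2^{-1/(1-\gamma)}N$. Next $\gamma$ is taken close to $1$, and then $\epsilon_0$ is taken small, both depending only on $d$. We set $\beta=(1+\gamma)/2$.

For $\gamma$ close to $1$, the factor $\nu=Ag_\pm^{\gamma-1}$ is at most $1$. Since $Dg_\pm\in\mathcal D_\pm$ and $0\in\mathcal D_\pm$, we have $D\psi_\pm=\nu Dg_\pm\in\mathcal D_\pm$. As $|DP|\le C\epsilon_0^{1/2}$, it follows that $D\phi_\pm\in\mathcal K$ on $\BB_N$. Therefore the vectors $Z,W$ attached to $\phi_\pm$ are bounded and span a parallelogram of area at least $c$. Their components $Z_\perp,W_\perp$ orthogonal to $z-z_0$ thus satisfy $|Z_\perp|^2+|W_\perp|^2\ge c$. Now
\[
D^2\psi_\pm=\nu\big(R_\pm D^2L-(1-\gamma)g_\pm^{-1}Dg_\pm\otimes Dg_\pm\big),\qquad D^2L(X,X)\ge|X_\perp|^2/L .
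\]
So $\psi_\pm$ contributes at least $c\nu/L$ to $\cB[\phi_\pm]$, if $1-\gamma$ is small.

The contribution of $P$ is $8a(|k|^2-1+\cE[\phi_\pm])+4b\cdot k$, where $k=\nabla\phi_\pm$. It vanishes when $D\phi_\pm=(0,1)$, so its size is at most
\[
C\|P\|(\nu+\|P\|N)\le C\epsilon_0^{1/2}\nu/N+C\epsilon_0\tau/N^2 .
\]
Since $L\le3N$ and $\nu/L\ge c\tau/N^2$, this is negligible for small $\epsilon_0$. We conclude that, on $\BB_N$,
\begin{equation}\label{bar}
\cB[\phi_\pm]\ge\lambda:=cAL^{\gamma-2},\qquad |D^2\phi_\pm|^2+|D^3\phi_\pm|\le C\lambda/L .
\end{equation}

\emph{Step 2: a contact point gives a peak.} Assume also that $\rho\ge N/K$, where $K=K(d)$ is chosen in Step 3. Let $z_1$ maximize $F+\max_\pm\phi_\pm$ over $|z|\le N-1$. By \eqref{gap}, $|z_1|\le N/2+1$. Let $\phi$ be the one of $\phi_\pm$ that is larger at $z_1$, and put $L_1=L(z_1)$. Then $z_1$ maximizes $F+\phi$. Hence
\[
\|e^\phi u\|_{L^2(\BB(z_1,L_1/10))}\le CN^C\|e^\phi u\|_{L^2(\BB(z_1,1))}.
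\]
Normalize $\phi$ at $z_1$. Since $D\phi(z_1)\in\mathcal K$, this distorts lengths by bounded factors. By \eqref{norm} and \eqref{bar}, Lemma \ref{create} applies with size $\eta L_1$ for each fixed $\eta\le\eta_0(d)$. Its conditions involving $\lambda(\eta L_1)^2$ hold once $S$ is large, because this quantity is at least $c(\eta,K)SN^\beta$. We obtain a peak of size $\eta L_1\le N/2$, contained in $\BB(z_1,C\eta L_1)\subset\BB(z_1,L_1/10)$, whose strength is at least
\begin{equation}\label{str}
c\,\eta^{2-\beta}AL_1^{\gamma-\beta}=c\,a_0\,\eta^{2-\beta}(N/L_1)^{\beta-\gamma}S .
\end{equation}

\emph{Step 3: the alternative.} Choose $K$ so large that \eqref{str} is at least $S$ when $\eta=\eta_0$ and $L_1\le2N/K$. First apply Step 2 with $z_0=0$ and $\rho=N$, and call the contact point $z_*=(x_*,t_*)$. With $\eta$ small, we get a peak $E_*\subset\BB(z_*,N/2K)$ of strength at least $cS$.

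Now apply Step 2 with $z_0=z_*$, $\rho=\max\{\rho_1,N/K\}$ and $\eta=\eta_0$. Let $z_1$ be the contact point and $E_1$ the resulting peak. If $|z_1-z_*|\ge\rho$, then $E_1$ misses $\BB(z_*,\rho/2)$, and (ii) holds for $E_*$ and $E_1$. If $|z_1-z_*|<\rho=N/K$, then (i) holds for $E_1$.

It remains to exclude the case $|z_1-z_*|<\rho=\rho_1$. Let $J$ be a large dimensional constant, chosen before $\gamma$, and let $\Sigma=\{J\rho\le|z-z_*|\le2J\rho\}$. For $\gamma$ close to $1$ we have $\Sigma\subset\BB_{N-1}$, and on $\Sigma$
\[
\psi_\pm\ge\tfrac12(g_\pm/\rho)^{\gamma-1}g_\pm\ge g_\pm/3 .
\]
By \eqref{hull}, $t+\max_\pm\psi_\pm\ge t_*+cJ\rho$ on $\Sigma$. At $z_1$ the same function is at most $t_*+C\rho$, and $|P-P(z_1)|\le C\epsilon_0^{1/2}J\rho$ on $\Sigma$. The maximality of $z_1$ therefore gives $F\le F(z_1)-\rho$ on $\Sigma$.

Apply Lemma \ref{energy} with a cutoff equal to $1$ on $\BB(z_*,J\rho)$ and supported in $\BB(z_*,2J\rho)$. It yields
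\[
e^{F(z_1)}\le e^{C_*\cM}\|u\|_{L^2(\Sigma)}\le Ce^{C_*\cM}\rho^Ce^{F(z_1)-\rho}.
\]
Thus $\rho\le C_*\cM$. This contradicts $\rho\ge N/K\ge S/K$ when $S/\cM$ is large.
\end{proof}

\section{Proof of Theorem \ref{main}}

For $t<0$ write $t=-e^{-4s}$, and set
\[
G(s)=\big\|e^{-|x|^2/8|t|}u(\cdot,t)\big\|_2 .
\]
The next proposition bounds the parabolic frequency at all scales.

\begin{prop}\label{freq}
There is $\kappa_1=\kappa_1(d)$ with the following property. Let $\sigma\in2\mathbb N+d+1$ satisfy $\sigma\ge C_*\cM^{\kappa_1\fr}$, and let $e^{4s_0}=\sigma/4$. Let $u$ solve $(\partial_t-\Delta)u=Vu+f$ on $\R^d$ for $s\ge s_0-2$. Assume that $\|u(t)\|_2\le1$, $\|f\|_{L^2_{x,t}}\le1$, and $f=0$ for $|x|\le R/4$. If $G(s_0)>e^{-\sigma}$, then
\[
G(s+1)\ge e^{-7\sigma}G(s)\qquad\text{for all }s\ge s_0 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Recall that time has been reversed. Since $\fr\fs=\fr+d\fs/2$, we can choose $\kappa=\kappa(d)$ so that $\cM^{\kappa_1\fr}\le C_*\Gamma$. Let $\sigma\in2\mathbb N+d+1$ be comparable to a large multiple $C_*\Gamma$ of $\Gamma$.

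Multiply $u$ by a cutoff in $x$ that equals $1$ on $B_{R/2}$ and is supported in $B_R$. This creates a source $f$ supported in $|x|\ge R/2$. By Lemma \ref{energy}, after multiplication by a constant we have $\|u(t)\|_2\le1$ and $\|f\|_{L^2}\le1$ for $-T/2\le t\le0$, and $\|u(0)\|_{L^2(B_1)}\ge e^{-\sigma/4}$. Continue $u$ to $t>0$ by the free heat flow, with $V=f=0$ there.

Let $\alpha=\rho^2/(192\sigma)$, and translate the point $(x_0,\alpha)$ to the origin. The slice of interest is now $t=-\alpha$. The time $t_0=-4/\sigma$ corresponds to $s_0$, and $t_0<-\alpha$.

For $\varsigma>0$ the weight $\phi_\varsigma=-|x|^2/4(\varsigma-t)$ has $\cE[\phi_\varsigma]=0$. Lemma \ref{energy} on $[t_0,-\alpha]$ with $\varsigma=|t_0|$ gives
\[
e^{-\sigma/2}\le e^{-\sigma/4}\|u(-\alpha)\|_{L^2(B_2)}\le e^{C_*\cM}(G(s_0)+e^{-\sigma}).
\]
So $G(s_0)>e^{-\sigma}$, and Proposition \ref{freq} applies. Let $s$ correspond to $t=-\alpha$. For $t\ge-\alpha$ the norm $\|e^{\phi_\varsigma}u\|_2$ is nonincreasing. Taking $\varsigma=e^{-4}\alpha$, we obtain
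\[
e^{-7\sigma}G(s)\le G(s+1)\le\|e^{-|x|^2/6\alpha}u(-\alpha)\|_2\le\|u(-\alpha)\|_{L^2(B_\rho)}+e^{-8\sigma}G(s).
\]
Since $G(s)\ge e^{-96\sigma}\|u(-\alpha)\|_{L^2(B_{2\rho})}$, this proves \eqref{doub}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{freq}]
Put $\epsilon=(1-\beta)/34$. We choose $\kappa_1$ so that $\sigma^\epsilon\ge C_*\cM^{\kappa_0\fr}+C_*\cM$. In particular, factors $e^{C_*\cM}\sigma^C$ are negligible in comparison with $\exp(\sigma^{1-17\epsilon})$.

Let $x=2e^{-2s}y$ and $v(y,s)=2^{d/2}e^{-ds-|y|^2/2}u(x,t)$. Then $\|v(s)\|_2=G(s)\le1$ and
\[
(\partial_s+H)v=\widetilde Vv+\widetilde f,\qquad \widetilde V=4|t|V,\quad \widetilde f=4|t|\,2^{d/2}e^{-ds-|y|^2/2}f .
\]
By \eqref{crit}, the critical norms of $\widetilde V$ and $V$ coincide. Suppose, for a contradiction, that $G(s_*+1)<e^{-7\sigma}G(s_*)$ for some $s_*\ge s_0$.

\emph{Step 1: the weight.} By \eqref{Vi} we can cut $I=[s_0-2,s_*+2]$ into at most $C_*\cM$ intervals, on each of which $[\widetilde V]\le\epsilon_*$. We count the endpoints of $I$ among the cut points. Let $\mathcal S$ be the union of those intervals $I_j=[s_0+j,s_0+j+1]$, $j\ge-2$, whose distance to some cut point is at most $2$. Take an even integer $m\sim\sigma^{1-\epsilon}$, and define $h$ on $I$ by
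\[
h''=m1_{\mathcal S},\qquad h'(s_0-2)=\sigma,\qquad h(s_0)=0 .
\]
Then $\sigma\le h'\le2\sigma$, and $h'\in2\mathbb N+d+1$ off $\mathcal S$. Let
\[
w=e^hv,\qquad \Omega=\max_I\|w(s)\|_2=\|w(s_1)\|_2>e^{-\sigma}.
\]
On the support of $\widetilde f$ we have $|y|^2\ge R^2\sigma e^{4(s-s_0)}/256$, while $h(s)\le2\sigma(s-s_0)_+$. By the choice of $R$, it follows that $\widetilde f=0$ for $|y|\le2\sqrt\sigma$ and that, with $\langle y\rangle=1+|y|$,
\begin{equation}\label{src}
\sum_j\|\langle y\rangle e^h\widetilde f\|_{L^2(\R^d\times(I_j\cap I))}\le e^{-3\sigma}\Omega .
\end{equation}

For $s\le s_0-1$ we have $\|w(s)\|_2\le e^{-\sigma}<\Omega$. For $s\ge s_*+1$, Lemma \ref{energy} with $\chi=1$, our assumption and \eqref{src} give $\|w(s)\|_2\le e^{C_*\cM}(e^{-3\sigma}+e^{-\sigma})\Omega<\Omega$. Hence $s_1\in[s_0-1,s_*+1]$. Put $I^-=[s_1-\frac1{10},s_1]$.

\emph{Step 2: $[s_1-\frac1{10},s_1+\frac1{10}]\subset\mathcal S$.} Otherwise $s_1$ is within $\frac1{10}$ of a component $(s_-,s_+)$ of $I\setminus\mathcal S$. There is no cut point in $[s_--2,s_++2]$, and $h''=m$ on $[s_--2,s_-]\cup[s_+,s_++2]$. Let $h_0$ be the affine function which agrees with $h$ on $(s_-,s_+)$. Then $h_0\le h$ on $I$, and $h-h_0\le m/50$ on $I^-$. Moreover $h-h_0\ge m/2$ on $I'=[s_--2,s_--1]\cup[s_++1,s_++2]$.

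Apply \eqref{herm} with $\mu=h_0'$ to $\eta(s)e^{h_0}v$, where $\eta=1$ on $[s_--1,s_++1]$ and $\eta$ is supported in $[s_--2,s_++2]$. The potential is absorbed. Since $\langle y\rangle^{-1}\in L^{2\fr_0}$, on a unit time interval $\|g\|_{Y_0'}\le C_*\|\langle y\rangle g\|_{L^2}$. Lemma \ref{energy} with $\chi=e^h$ gives $\|\langle y\rangle w\|_{L^2(\R^d\times I')}\le e^{C_*\cM}\sigma\Omega$. Together with \eqref{src}, these facts show that $\|\eta e^{h_0}v\|_Y\le e^{C_*\cM}\sigma e^{-m/2}\Omega$. By H\"older's inequality,
\begin{equation}\label{small}
\|w\|_{L^2(\{|y|^2\le3\sigma\}\times I^-)}\le e^{-m/4}\Omega .
\end{equation}
Now use Lemma \ref{energy} on $I^-$ with $\chi=e^{h+\sigma(s-s_1)}$, for which $\Xi\le(3\sigma-|y|^2)\chi^2$. With \eqref{small} and \eqref{src} it gives $\Omega\le e^{C_*\cM}\sigma e^{-m/4}\Omega$, which is absurd.

\emph{Step 3: the mass stays away from the turning sphere.} Let $\varrho^2=h'(s_1)$ and $e_0=\sigma^{1-3\epsilon}$. On $I^-$ take $\chi=e^{h+\psi}$, where
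\[
\psi=3e_0(s_1-s)-\frac m2(s_1-s)^2-\frac{\sqrt{e_0}}{2\varrho}\,(\varrho^2-e_0-|y|^2)_+ .
\]
We have $h'+\partial_s\psi=\varrho^2-3e_0$ and $|\nabla\psi|^2\le e_0$. So $\Xi\le(\varrho^2-2e_0-|y|^2)\chi^2$. Everywhere $\psi\le 9e_0^2/2m\le\sigma$. Where $\Xi>0$,
\[
\psi\le\frac{9e_0^2}{2m}-\frac{e_0^{3/2}}{2\varrho}\le-\sigma^{1-5\epsilon}.
\]
At the left end of $I^-$ we have $\psi\le-m/400$. At $s=s_1$ we have $\psi=0$ for $|y|^2\ge\varrho^2-e_0$. Lemma \ref{energy} and \eqref{src} therefore give
\[
\|w(s_1)\|_{L^2(|y|^2\ge\varrho^2-e_0)}\le\Omega/2 .
\]
Consequently there is $y_1$ with $|y_1|^2\le\varrho^2-e_0$ and $\|w(s_1)\|_{L^2(B(y_1,\sigma^{-1/2}))}\ge\sigma^{-C}\Omega$. Let $\mathcal C=B(y_1,2\sigma^{-1/2})\times[s_1-\sigma^{-1},s_1]$. Lemma \ref{energy}, with $e^h$ times a cutoff adapted to $\mathcal C$, yields
\begin{equation}\label{mass}
\|w\|_{L^2(\mathcal C)}\ge e^{-C_*\cM}\sigma^{-C}\Omega .
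\end{equation}

\emph{Step 4: a peak that is too strong.} We return to the variables $(x,t)$. After a parabolic dilation, $(y_1,s_1)$ corresponds to a point $z_1=(x_1,-1)$, with $|x_1|\le C\sqrt\sigma$. Up to a constant factor, $w=e^\phi u$, where
\[
\phi=h(s)-ds-\frac{|x|^2}{8|t|},\qquad \cE[\phi]=\frac{h'(s)-d-|y|^2}{4|t|}.
\]
The vector field $Z=\partial_t+2\nabla\phi\cdot\nabla$ annihilates $y$. Also $D^2\phi(Z,Z)=Z\cE[\phi]$, and $\nabla^2\phi$ is $-1/(4|t|)$ times the identity. Hence $\cB[\phi]=h''/(16t^2)$.

Normalize $\phi$ at $z_1$. The parameters satisfy $e_0/8\le\xi^2\le\sigma$ and $|k|\le C\sqrt\sigma$. Let $N=\sigma^{1-8\epsilon}$. The ellipsoid $\{|z'|<N\}$ lies in $\{|y|\le2\sqrt\sigma,\ |s-s_1|\le\frac1{10}\}$, because $N/\xi^2\le8\sigma^{-5\epsilon}$. There $f=0$ and, by Step 2, $h$ is quadratic. Moreover $\mathcal C\subset\{|z'|\le C\}$.

In this region a derivative of $\phi$ of positive order, involving $j$ differentiations in $x$, is $O(\sigma^{1-j/2})$. Since $\nabla_{x'}=\xi^{-1}\nabla$ and $\partial_{t'}=\xi^{-2}(\partial_t+2k\cdot\nabla)$, we get on $\BB_N$
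\[
|D^2\phi'|\le C\sigma\xi^{-4},\qquad|D^3\phi'|\le C\sigma\xi^{-6},\qquad\cB[\phi'](0)=\lambda:=m/(16\xi^4).
\]
It follows that
\[
|D^2\phi'|^2+|D^3\phi'|\le C\sigma^{-\epsilon}\lambda/N,\qquad\lambda N^2\ge c\sigma^{1-17\epsilon}.
\]
The last hypothesis of Lemma \ref{create} holds by \eqref{mass} and the definition of $\Omega$. So $u$ has a peak of strength at least $c\sigma^{1-17\epsilon-\beta}=c\sigma^{17\epsilon}$. By the choice of $\kappa_1$, this contradicts Theorem \ref{local}.
\end{proof}

\section{Proofs of the corollaries and of Proposition \ref{sharp}}

\begin{proof}[Proof of Corollary \ref{order}]
The first inequality follows by iterating \eqref{doub}, since $B_1\subset B(x_0,2)$. Lemma \ref{energy} gives $\Theta\ge e^{-C_*\Gamma_0}$, and so $\Gamma\le C_*\Gamma_0+\log\Theta$. Inserting this into the first inequality and rearranging, we get \eqref{three}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{obs}]
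We use the direction of time in \eqref{ineq} and a form of the telescoping argument of \cite{PW}. Here constants also depend on $\mathbb T^d$ and $\omega$. After a dilation, $B_1$ contains a fundamental domain. Write $M'=M^{\kappa\max\{\fr,\fs\}}$. The energy inequality on the torus gives $\|u(t)\|_2\le e^{C\cM}\|u(t')\|_2$ for $t<t'$. By \eqref{three},
\[
\|u(t)\|_2\le e^{C/(t'-t)+CM'}\|u(t)\|_{L^2(\omega)}^\theta\|u(t')\|_2^{1-\theta}.
\]
Fix $\lambda\in(1-\theta,1)$. By the mean value theorem there are $0<t_0<t_1<\dots<T/2$ with
\[
t_{j+1}-t_j\ge cT\lambda^j,\qquad\|u(t_j)\|_{L^2(\omega)}\le C(T\lambda^j)^{-1/2}\|u\|_{L^2(\omega\times(0,T))}.
\]
Iterate the inequality along this sequence. The norms $\|u(t_j)\|_2$ are bounded and $\sum_j((1-\theta)/\lambda)^j<\infty$. So we obtain the asserted bound for $\|u(t_0)\|_2$, and hence for $\|u(0)\|_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
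We construct solutions of the forward equation for $-1\le t\le0$. Let $\eta$ be smooth and nondecreasing, with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$.

For the first example take a nonzero $\psi\in C_c^\infty(B_1)$ with $\psi\ge0$. Put $\Psi=(1-\Delta)^{-1}\psi$, so that $0<\Psi\le Ce^{-|x|}$. Let
\[
u=e^{-n}+\eta(n^2t+n)\,e^{n^2t}\,\Psi(nx).
\]
Then $(\partial_t-\Delta)u=n^2e^{n^2t}(\eta'\Psi(nx)+\eta\psi(nx))$. On the support of $\eta'$ we have $e^{n^2t}\le e^{1-n}$, and $\psi\le C\Psi^2$ everywhere. Hence $|V|\le Cn^2\Psi(nx)1_{[-1/n,0]}(t)$, which has norm at most $Cn^{2-d/\fr-1/\fs}=Cn^{1/\fs}$. Clearly $\Theta\le C$. If $|x_0|=3/4$, the $L^2$ norm of $u(\cdot,0)$ is at most $Ce^{-n/4}$ on $B(x_0,1/2)$ and at least $cn^{-d/2}$ on $B(x_0,1)$.

For the second example let $j_0$ be a positive zero of the Bessel function $J_0$, so that $e^{ij_0\cos\theta}$ has mean zero. Let $\chi\in C_c^\infty(B_{1/2})$ be real and equal to $1$ on $B_{1/4}$. Put
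\[
u=\exp\big(ij_0\,\eta(n^2t+n+1)\,\chi(x)\cos nx_1\big),\qquad t\le-1/n,
\]
and continue $u$ by the free heat flow. Then $|u|\le1$ and $|V|\le Cn^2$. The potential is supported in $B_{1/2}$ and in a time interval of length $n^{-2}$, so its norm is at most $Cn^{2-2/\fs}=Cn^{d/\fr}$. The operator $e^{\Delta/n}$ reduces $e^{ij_0\cos nx_1}$ to size $O(e^{-n})$. By the Gaussian decay of its kernel, $u(x,0)=O(e^{-cn})$ for $|x|\le1/8$, and $u(x,0)=1+O(e^{-cn})$ for $|x|\ge3/4$. Thus $\Theta\le C$, and the doubling ratio at $x_0=0$ is at least $e^{cn}$ for one of $\rho=\frac18,\frac14,\frac12$.
\end{proof}

\end{document}
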